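# The Full Domain of Definition of the Complex Monge–Ampère Operator on Compact Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the class $DMA(X,\omega)$ of quasi-plurisubharmonic functions on a compact Kähler manifold for which the complex Monge–Ampère operator is well defined. They are the functions which locally dominate the sum of a function of full Monge–Ampère mass and a function in the Cegrell class. We prove that the operator is continuous under convergence in capacity, also against bounded quasi-plurisubharmonic weights, for sequences with a minorant in $DMA(X,\omega)$. This extends Xing's convergence theorem to the largest possible class and answers several questions of Coman, Guedj and Zeriahi.

*2020 Mathematics Subject Classification.* 32W20, 32U20, 32Q15.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and put $V=\int_X\omega^n$. We write $PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic ($\omega$-psh) functions, that is, the quasi-psh functions $u\not\equiv-\infty$ with $\omega_u:=\omega+dd^cu\ge0$. Throughout, $u^t:=\max(u,-t)$. Bedford and Taylor [BT1] defined $\omega_u^n$ for bounded $u$. On an open set $U\subset\mathbb C^n$, the largest class $\mathcal D(U)$ of psh functions to which $(dd^c)^n$ extends continuously along decreasing sequences was determined by Cegrell [C1] and Błocki [BL1-2]. We call it the Cegrell class. A convergence theorem in capacity for it is proved in [C3].

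On $X$ the operator has a larger domain. The currents $\chi_{\{u>-t\}}\omega_{u^t}^k$ increase to the non-pluripolar product $\langle\omega_u^k\rangle$, and Guedj and Zeriahi [GZ2] showed that the operator is well defined on
$$\mathcal E(X,\omega)=\Big\{u\in PSH(X,\omega):\ \int_X\langle\omega_u^n\rangle=V\Big\}.$$
Within this class it is continuous under convergence in capacity, see [X2] and [DH], but its values never charge pluripolar sets. Xing [X3] introduced a class $\mathcal F(X,\omega)$ which allows such masses. He proved that $(-g)^p\omega_{u_j}^n\to(-g)^p\omega_u^n$ whenever $u_j\to u$ in capacity, $u_j\ge u_0\in\mathcal F(X,\omega)$, $p\geq 0$, and $g\le0$ is bounded and $\omega$-psh. In general neither of these two classes contains the other.

Coman, Guedj and Zeriahi [CGZ] introduced the full domain $DMA(X,\omega)$. It consists of those $u\in PSH(X,\omega)$ for which there is a measure, denoted $\omega_u^n$, such that $\omega_{u_j}^n\to\omega_u^n$ weakly for every sequence of bounded $\omega$-psh functions $u_j\searrow u$. They asked for a characterization of this class. They also asked whether it is convex and stable under maxima, and whether it equals the subclass $\widehat{DMA}(X,\omega)$ on which the convergence holds against all bounded $\omega$-psh test functions. See also Questions 5, 6 and 11 in [DGZ]. To our knowledge these problems have remained open. Later work such as [AWW] and [DP] treats special approximating sequences or the local Cegrell class.

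We first give the characterization. A *coordinate ball* is a Euclidean ball in a holomorphic chart which contains its closure.

**Theorem 1.** *For $u\in PSH(X,\omega)$ the following are equivalent.*

(i) *$u\in DMA(X,\omega)$.*

(ii) *There are $w\in\mathcal E(X,\omega)$ and coordinate balls $B_1,\dots,B_m$ covering $X$ such that $u\ge w$ on $\partial B_1\cup\dots\cup\partial B_m$.*

(iii) *For some $w\in\mathcal E(X,\omega)$ we have $\limsup_{t\to\infty}\int_X(w-u^t)^+\,\omega_{u^t}^{n-1}\wedge\omega<\infty$.*

(iv) *The measure $\langle\omega_u^{n-1}\rangle\wedge\omega$ has mass $V$, and $(w-u)^+$ is integrable with respect to it for some $w\in\mathcal E(X,\omega)$.*

(v) *There is $w\in\mathcal E(X,\omega)$ such that every point has a coordinate neighborhood $U$ on which $u\ge w+\psi$ for some $\psi\in\mathcal D(U)$.*

Functions in Xing's class satisfy (iii) and (iv) with $w=0$. Our main result is the following.

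**Theorem 2** (Convergence Theorem). *Let $u_0\in DMA(X,\omega)$. Suppose that $u_j,u\in PSH(X,\omega)$, that $u_j\ge u_0$, and that $u_j\to u$ in capacity. Then $u_j,u\in DMA(X,\omega)$, and*
$$\Phi(g_1,\dots,g_m)\,\omega_{u_j}^n\longrightarrow\Phi(g_1,\dots,g_m)\,\omega_u^n\quad\text{weakly in }X$$
*for all bounded quasi-psh functions $g_1,\dots,g_m$ and all continuous $\Phi:\mathbb R^m\to\mathbb R$.*

Theorem 5 of [X3] is the case $u_0\in\mathcal F(X,\omega)$, $m=1$, $\Phi(x)=|x|^p$. No larger class of minorants is possible, since the conclusion for bounded $u_j\searrow u_0$ already says that $u_0\in DMA(X,\omega)$. Example 1 shows that the minorant cannot be dropped, even when $u_j$ and $u$ have isolated singularities.

As consequences, $DMA(X,\omega)$ is convex, is stable under maxima and equals $\widehat{DMA}(X,\omega)$. For $n=2$ it consists of the $u$ such that $(w-u)^+\in W^{1,2}(X)$ for some $w\in\mathcal E(X,\omega)$. Example 2 shows that a different description for surfaces, suggested in [CGZ], is false.

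## 2. The class $DMA(X,\omega)$

In this section we prove Theorem 1. Recall that $Cap_\omega(E)$ is the supremum of $\int_E\omega_v^n$ over $\omega$-psh $v$ with $-1\le v\le0$. Convergence in capacity means that $Cap_\omega(\{|u_j-u|>\eta\})\to0$ for every $\eta>0$. It holds for monotone sequences with an $\omega$-psh limit. We use the following standard facts.

**(F1)** Mixed Monge–Ampère measures of bounded quasi-psh functions vanish on pluripolar sets, allow integration by parts, and are local in the plurifine topology [BT1-2]. In particular, for bounded $\omega$-psh $u,v$,
$$\omega_{\max(u,v)}^n\ge\chi_{\{u\ge v\}}\,\omega_u^n,\qquad \int_{\{u\le v\}}\omega_v^n\le\int_{\{u\le v\}}\omega_u^n. \tag{1}$$
The first inequality also holds locally. Non-pluripolar products are multilinear and plurifine local [BEGZ], and in top degree they have mass at most $V$.

**(F2)** If uniformly bounded $\omega$-psh functions converge in capacity, their mixed Monge–Ampère measures converge weakly. This remains true after multiplication by uniformly bounded quasicontinuous functions which converge in capacity. See [X1] and [DDL2, Section 2].

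**(F3)** Every $\omega$-psh function is the limit of a strictly decreasing sequence of smooth $\omega$-psh functions [D], [BK]. Every pluripolar set lies in the polar set of an $\omega$-psh function [GZ1].

**(F4)** Let $K$ be compact and non-pluripolar, $h\in C(K)$ and $\delta>0$. Then
$$\phi=\big(\sup\{v\in PSH(X,\delta\omega):\ v\le h\text{ on }K\}\big)^*$$
is bounded and $\delta\omega$-psh, and $\phi\le h$ on $K$ outside a pluripolar set. The measure $(\delta\omega+dd^c\phi)^n$ is carried by $K\cap\{\phi\ge h\}$. See [GZ1] and [BB].

For $E\subset X$ and $f:E\to[-\infty,\infty)$ we define
$$\kappa(f,E)=\inf\{\delta>0:\ \phi\le f\text{ on }E\text{ for some }\phi\in PSH(X,\delta\omega)\}.$$
We may always take $\phi\le0$. Adding such minorants shows that $\kappa$ is subadditive both in $f$ and in $E$. It is positively homogeneous and decreasing in $f$, and it does not change when a bounded function is added to $f$. By (F3) it vanishes if $E$ is pluripolar.

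The key observation is that if $\kappa(u,K)>0$, then some decreasing approximation of $u$ places a definite amount of mass on $K$. The envelopes we use are localized versions of those in [DDL1].

**Lemma 1.** *Let $K$ be compact, let $h_j\in C(K)$ decrease to $f$, and let $0<\delta<\kappa(f,K)$. Then there are bounded $\phi_j\in PSH(X,\delta\omega)$, decreasing uniformly to $-\infty$, such that $(\delta\omega+dd^c\phi_j)^n$ is carried by $K\cap\{\phi_j\ge h_j\}$.*

*Proof.* The set $K$ is not pluripolar, because $\kappa(f,K)>0$. Let $\phi_j$ be the function associated with $h_j$ in (F4). The sequence $\phi_j$ decreases. If its limit were $\delta\omega$-psh, it would be at most $f$ on $K$ outside a pluripolar set, and we would have $\kappa(f,K)\le\delta$. So the limit is identically $-\infty$, and the convergence is uniform by Dini's theorem. ∎

**Proposition 1.** (a) *If $u\in DMA(X,\omega)$ and $K$ is compact, then $\kappa(u,K)^nV\le\omega_u^n(K)$.*

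(b) *If $U$ is a coordinate neighborhood, $\psi\in\mathcal D(U)$ and $K\subset U$ is compact, then $\kappa(\psi,K)^nV\le(dd^c\psi)^n(K)$, provided $\omega$ has a potential on $U$.*

*Proof.* (a) Let $0<\delta<\kappa(u,K)$, and note that $\kappa(u,K)\le1$. Take smooth $\omega$-psh functions $h_j\searrow u$, and let $\phi_j$ be given by Lemma 1. The bounded $\omega$-psh functions $u_j=\max(h_j,\phi_j)$ decrease to $u$. By (1),
$$\omega_{u_j}^n\ge\chi_{\{\phi_j\ge h_j\}}\,\omega_{\phi_j}^n\ge(\delta\omega+dd^c\phi_j)^n. \tag{2}$$
Hence $\omega_{u_j}^n(K)\ge\delta^nV$. Since $K$ is compact, $\omega_u^n(K)\ge\delta^nV$.

(b) Write $\omega=dd^c\rho$ and let $0<\delta<\kappa(\psi,K)$. Take smooth psh functions $\psi_j\searrow\psi$ near $K$, and apply Lemma 1 to $h_j=\psi_j-\delta\rho$. The locally bounded psh functions $\max(\psi_j,\phi_j+\delta\rho)$ decrease to $\psi$ near $K$. As in (2), their Monge–Ampère measures give $K$ mass at least $\delta^nV$. These measures converge weakly to $(dd^c\psi)^n$, and the claim follows. ∎

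Next we relate $\kappa$ to $\mathcal E(X,\omega)$. Lemma 2 is a variant of an argument in [GZ2], and Lemma 3(a) is essentially contained in [DDL1].

**Lemma 2.** *Let $0<\delta\le1/2$ and $\phi\in PSH(X,\delta\omega)$. If $v$ is bounded and $\omega$-psh with $\phi\le v\le0$, then for all $t>0$*
$$\int_{\{v\le-t\}}\omega_v^n\le2n\delta V+\int_{\{\phi\le-t/2\}}\omega^n.$$

*Proof.* Replacing $\phi$ by $\max(\phi,-M)$ with $M$ large, we may assume that $\phi$ is bounded. With $S=\{\phi\le-t/2\}$ we have
$$\{v\le-t\}\subset\{2\phi+t\le v\}\subset S.$$
By (1), the integral to be estimated is at most $\int_S\omega_{2\phi}^n$. Since $\omega_{2\phi}\ge(1-2\delta)\omega$,
$$\int_S\omega_{2\phi}^n\le V-(1-2\delta)^n\int_{X\setminus S}\omega^n\le2n\delta V+\int_S\omega^n.\qquad∎$$

**Lemma 3.** (a) *A function $u\in PSH(X,\omega)$ belongs to $\mathcal E(X,\omega)$ if and only if $\kappa(u,X)=0$.*

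(b) *We have $\kappa(f,E)=0$ if and only if $w\le f$ on $E$ for some $w\in\mathcal E(X,\omega)$.*

(c) *If $w\in\mathcal E(X,\omega)$, then $\int_{\{v\le-t\}}\omega_v^n\to0$ as $t\to\infty$, uniformly for bounded $\omega$-psh $v$ with $w\le v\le0$.*

*Proof.* (a) Assume $u\le0$. If $\kappa(u,X)=0$, then Lemma 2 with $v=u^t$ gives $\int_{\{u\le-t\}}\omega_{u^t}^n\to0$. This means that $u\in\mathcal E(X,\omega)$.

Now let $0<\delta<\kappa(u,X)$, and construct $u_j=\max(h_j,\phi_j)\searrow u$ as in Proposition 1(a), with $K=X$. Fix $t$. For large $j$ we have $\phi_j\le-t$, so (2) gives $\omega_{u_j}^n(\{u_j\le-t\})\ge\delta^nV$. The function $F_t=\min(u^t+t,1)$ vanishes on $\{u\le-t\}$, which contains $\{u_j\le-t\}$. By (F1) and (F2),
$$(1-\delta^n)V\ge\int_XF_t\,\omega_{u_j}^n=\int_XF_t\,\omega_{u_j^t}^n\longrightarrow\int_XF_t\,\langle\omega_u^n\rangle .$$
Letting $t\to\infty$ we see that $u\notin\mathcal E(X,\omega)$.

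(b) The "if" part follows from (a). Conversely, for $k\ge1$ take $0\ge\phi_k\in PSH(X,2^{-k}\omega)$ with $\phi_k\le f$ on $E$. Then $w_1=(\sup_k\phi_k)^*$ is $\frac12\omega$-psh, $\kappa(w_1,X)=0$, and $w_1\le f$ on $E$ outside a pluripolar set $P$. Choose an $\omega$-psh function $v\le-1$ with $v=-\infty$ on $P$. The function $w_2=-\frac12\log(-v)$ is nonpositive and $\frac12\omega$-psh, and $w_2\ge\delta v-C_\delta$ for every $\delta>0$. By (a), $w=w_1+w_2$ has the required properties.

(c) This follows from (a) and Lemma 2. ∎

We turn to the energy estimates. For $u\in PSH(X,\omega)$ and a bounded $\omega$-psh function $g$, put
$$\mu_{u,g}=\lim_{t\to\infty}\chi_{\{u>-t\}}\,\omega_{u^t}^{n-1}\wedge\omega_g .$$
For $u\le0$, let $\mathcal B(u)$ be the set of bounded $\omega$-psh functions $v$ with $u\le v\le0$.

**Lemma 4.** *Let $u,w\in PSH(X,\omega)$, and suppose that $u\ge w$ on the boundaries of finitely many coordinate balls covering $X$. Then for each bounded $\omega$-psh $g$ there is a constant $C$ such that*
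$$\int_X(w-v)^+\,\omega_v^{n-1}\wedge\omega_g\le C$$
*for all bounded $\omega$-psh $v\ge u$.*

*Proof.* By (F2) and (F3) we may assume that $v$ is smooth and $v>u$. Put
$$\tilde v=\max(v,w),\qquad S=\sum_{k=0}^{n-1}\omega_v^k\wedge\omega_{\tilde v}^{n-1-k}.$$
Let $B$ be one of the balls, and write $\omega_g=dd^ch$ on $B$ with $h\le0$ bounded. The open set $\{w<v\}$ contains $\partial B$, so $\tilde v-v$ vanishes near $\partial B$. Integration by parts gives
$$\int_B(w-v)^+\omega_v^{n-1}\wedge\omega_g\le\int_B(\tilde v-v)\,dd^ch\wedge S=\int_Bh\,(\omega_{\tilde v}^n-\omega_v^n)\le V\sup_B|h|.$$
It remains to sum over the balls. ∎

The next two lemmas adapt the method of Lemma 1 and Theorem 3 in [X3]. The constant levels used there are replaced by translates of a function in $\mathcal E(X,\omega)$.

**Lemma 5.** *Let $0\ge u\in PSH(X,\omega)$ and let $g$ be bounded and $\omega$-psh. Each of the following conditions implies the next.*

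(A) *For some $w\in\mathcal E(X,\omega)$ we have $\limsup_{t\to\infty}\int_X(w-u^t)^+\,\omega_{u^t}^{n-1}\wedge\omega_g<\infty$.*

(B) *$\mu_{u,g}(X)=V$, and $(w-u)^+\in L^1(\mu_{u,g})$ for some $w\in\mathcal E(X,\omega)$.*

(C) *There is $0\ge w'\in\mathcal E(X,\omega)$ such that*
$$\varepsilon(s):=\sup_{v\in\mathcal B(u)}\int_X(w'-s-v)^+\,\omega_v^{n-1}\wedge\omega_g\longrightarrow0\quad\text{as }s\to\infty.$$

*Proof.* Assume (A). We may suppose that $w,g\le0$. The integrability in (B) follows by monotone convergence. Put $\nu_t=\omega_{u^t}^{n-1}\wedge\omega_g$ and fix $s>0$. For large $t$, Chebyshev's inequality gives $\nu_t(\{u^t\le w-s\})\le C/s$, with $C$ independent of $s$ and $t$.

Let $v=\max(u^t,w-s)$ and $c=(v+g)/2$. On $\{u^t>w-s\}$ we have $v=u^t$ and $\nu_t=\omega_v^{n-1}\wedge\omega_g\le2^n\omega_c^n$. Therefore
$$\nu_t(\{u\le-t\})\le\frac Cs+2^n\int_{\{c\le-t/2\}}\omega_c^n .$$
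Since $0\ge c\ge(w-s+g)/2\in\mathcal E(X,\omega)$, the last term tends to zero as $t\to\infty$, by Lemma 3(c). As $s$ is arbitrary, $\nu_t(\{u\le-t\})\to0$. Thus $\mu_{u,g}(X)=V$.

Assume (B). Since $\kappa(2w,X)=0$, Lemma 3(b) gives $0\ge w'\in\mathcal E(X,\omega)$ with $w'\le2w$. For $v\in\mathcal B(u)$ put $c=(v+w'-s)/2$. Then $c$ is $\omega$-psh, and
$$c\le w-s/2,\qquad(w'-s-v)^+\le2(c-u)^+,\qquad\omega_v^{n-1}\wedge\omega_g\le2^{n-1}\mu_{c,g}.$$
For $\tau>0$, plurifine locality gives
$$V\ge\mu_{\max(u,c-\tau),g}(X)\ge\mu_{c,g}(\{u<c-\tau\})+\mu_{u,g}(\{u>c-\tau\}).$$
Because $\mu_{u,g}(X)=V$, it follows that $\mu_{c,g}(\{u<c-\tau\})\le\mu_{u,g}(\{u\le c-\tau\})$. Integrating in $\tau$ we obtain $\int(c-u)^+d\mu_{c,g}\le\int(c-u)^+d\mu_{u,g}$. Hence
$$\varepsilon(s)\le2^n\int_X(w-u-s/2)^+\,d\mu_{u,g},$$
which tends to zero by dominated convergence. ∎

**Lemma 6.** *Let $v\le\tilde v$ and $g$ be bounded $\omega$-psh functions. Let $f$ be a difference of bounded quasi-psh functions with $-dd^cf\le A\,\omega_g$, where $A\geq 0$. Then*
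$$\int_Xf\,(\omega_v^n-\omega_{\tilde v}^n)\le nA\int_X(\tilde v-v)\,\omega_v^{n-1}\wedge\omega_g .$$

*Proof.* With $S=\sum_{k=0}^{n-1}\omega_v^k\wedge\omega_{\tilde v}^{n-1-k}$, the left side equals
$$\int_X(\tilde v-v)(-dd^cf)\wedge S\le A\int_X(\tilde v-v)\,\omega_g\wedge S.$$
If $R$ is a product of $n-1$ factors taken from $\omega_v,\omega_{\tilde v},\omega_g$, then
$$\int_X(\tilde v-v)(\omega_v-\omega_{\tilde v})\wedge R=\int_Xd(\tilde v-v)\wedge d^c(\tilde v-v)\wedge R\ge0 .$$
So replacing each factor $\omega_{\tilde v}$ in $S$ by $\omega_v$ can only increase the integral. ∎

**Proposition 2.** *Suppose that $u\le0$ satisfies* (C) *with $g=0$. Then for every $f\in C(X)$*
$$\lim_{t\to\infty}\ \sup_{v\in\mathcal B(u)}\Big|\int_Xf\,(\omega_v^n-\omega_{v^t}^n)\Big|=0 .$$

*Proof.* All the measures have mass $V$, so we may assume that $f$ is smooth, with $\pm dd^cf\le A\omega$. Let $v\in\mathcal B(u)$ and $\tilde v=\max(v,w'-s)$. Then $v^t\in\mathcal B(u)$ and $\max(v^t,w'-s)=\tilde v^t$. Apply Lemma 6 to $\pm f$ and to the pairs $(v,\tilde v)$ and $(v^t,\tilde v^t)$. The measures $\omega_{\tilde v}^n$ and $\omega_{\tilde v^t}^n$ have the same mass and agree on $\{\tilde v>-t\}$. We therefore get
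$$\Big|\int_Xf\,(\omega_v^n-\omega_{v^t}^n)\Big|\le2nA\,\varepsilon(s)+2\sup_X|f|\int_{\{\tilde v\le-t\}}\omega_{\tilde v}^n .$$
For fixed $s$ the last term tends to zero uniformly in $v$, by Lemma 3(c). Now let $s\to\infty$. ∎

The last lemma separates the singularities inside a ball from those on its boundary. It is in the spirit of Cegrell's decomposition in [C2].

**Lemma 7.** *Let $B$ be a coordinate ball and $u,w\in PSH(X,\omega)$. If $u\ge w$ on $\partial B$, then $u\ge w+\psi$ on $B$ for some $\psi\in\mathcal D(B)$.*

*Proof.* Take smooth $\omega$-psh functions $\varphi_j$ decreasing strictly to $u$. Put $w_j=\max(w,\min_X\varphi_j)$ and
$$h_j=\min(\varphi_j-w,0)=\min(\varphi_j-w_j,0).$$
The functions $h_j$ are bounded and lower semicontinuous, vanish near $\partial B$, and decrease with $j$. Let $\psi_j$ be the upper regularization of the supremum of all psh functions on $B$ lying below $h_j$.

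A large multiple of the defining function $|z|^2-r^2$ of $B$ lies below $h_j$. So $\psi_j$ is bounded and has boundary values zero. The inequality $\psi_j+w_j\le\varphi_j$ holds almost everywhere, hence everywhere, and thus $\psi_j\le h_j$. By balayage, $(dd^c\psi_j)^n=0$ on the open set $\{\psi_j<h_j\}$.

If $\psi_j\not\equiv0$, then $\psi_j<0$ in $B$, so $(dd^c\psi_j)^n$ is carried by $\{\psi_j+w_j=\varphi_j\}$. On this set, (1) gives
$$(dd^c\psi_j)^n\le(\omega+dd^c(\psi_j+w_j))^n\le\omega_{\varphi_j}^n .$$
In either case $\int_B(dd^c\psi_j)^n\le V$.

Let $\rho$ be a bounded potential of $\omega$ on $B$. Then $\psi_j\ge u+\rho-C$ with $C$ independent of $j$, so $\psi_j$ decreases to a psh function $\psi$. A decreasing limit of bounded psh functions with zero boundary values and uniformly bounded masses belongs to $\mathcal D(B)$, by [C1] and [BL2]. Finally, $\psi+w\le u$. ∎

*Proof of Theorem 1.* We may assume that $u\le-1$.

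(i) ⇒ (ii). Fix a point and a chart around it. By Proposition 1(a), $\kappa(u,S)=0$ for all but countably many small spheres $S$ centered at that point. Hence $X$ is covered by finitely many coordinate balls with $\kappa(u,\bigcup_i\partial B_i)=0$. Now apply Lemma 3(b).

(ii) ⇒ (iii) is Lemma 4, and (iii) ⇒ (iv) is Lemma 5, both with $g=0$.

(iv) ⇒ (i). By Lemma 5 we may use Proposition 2. Taking $v=u^r$ with $r\ge t$, we see that $\omega_{u^t}^n$ has a weak limit $\mu$ as $t\to\infty$. Let $u_j\searrow u$ be bounded and $\omega$-psh. Then $u_j\in\mathcal B(u)$ for large $j$. In the identity
$$\omega_{u_j}^n-\mu=(\omega_{u_j}^n-\omega_{u_j^t}^n)+(\omega_{u_j^t}^n-\omega_{u^t}^n)+(\omega_{u^t}^n-\mu), \tag{3}$$
the first and third terms tend weakly to zero as $t\to\infty$, uniformly in $j$. For fixed $t$ the second tends to zero as $j\to\infty$, by (F2). Hence $\omega_{u_j}^n\to\mu$.

(ii) ⇒ (v) is Lemma 7.

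(v) ⇒ (ii). Cover $X$ by finitely many compact sets $K_i\subset U_i$, where $\omega$ has a potential on $U_i$ and $u\ge w+\psi_i$ there, with $\psi_i\in\mathcal D(U_i)$. For compact $S$, Lemma 3(a) and Proposition 1(b) give
$$\kappa(u,S)\le\sum_i\kappa(\psi_i,S\cap K_i)\le\sum_i\big(V^{-1}(dd^c\psi_i)^n(S\cap K_i)\big)^{1/n}.$$
The right side vanishes for all but countably many spheres in a concentric family. We conclude as in the first step. ∎

**Corollary 1.** (a) *If $u\in DMA(X,\omega)$ and $u\le v\in PSH(X,\omega)$, then $v\in DMA(X,\omega)$. In particular $\max(u,v)\in DMA(X,\omega)$ for every $v\in PSH(X,\omega)$.*

(b) *The set $DMA(X,\omega)$ is convex.*

(c) *If $\omega'$ is another Kähler form, then $DMA(X,\omega)\cap PSH(X,\omega')\subset DMA(X,\omega')$.*

*Proof.* Condition (ii) says that $\kappa(u,\bigcup_i\partial B_i)=0$. This property passes to larger functions and does not depend on the Kähler form, which proves (a) and (c). For two functions in $DMA(X,\omega)$ we can choose the same balls, since only countably many radii are excluded at each center. So (b) follows from the subadditivity and homogeneity of $\kappa$. ∎

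The next result is the compact counterpart of Błocki's theorem [BL1] that $\mathcal D=PSH\cap W^{1,2}_{loc}$ in $\mathbb C^2$.

**Corollary 2.** *Let $n=2$ and $u\in PSH(X,\omega)$. Then $u\in DMA(X,\omega)$ if and only if $(w-u)^+\in W^{1,2}(X)$ for some $w\in\mathcal E(X,\omega)$.*

*Proof.* Assume (iii) and put $f_t=(w-u^t)^+$. Then
$$\int_Xdf_t\wedge d^cf_t\wedge\omega=\int_Xf_t\,(\omega_{u^t}-\omega_{\max(u^t,w)})\wedge\omega\le\int_Xf_t\,\omega_{u^t}\wedge\omega$$
stays bounded as $t\to\infty$. Since $f_t\to(w-u)^+$ in $L^2$, the limit lies in $W^{1,2}(X)$.

For the converse, we replace $w$ by $\max(u,w)$ and subtract a constant from both functions. Then $u\le w\le0$ and $f=w-u\in W^{1,2}(X)$. Choose $w'\in\mathcal E(X,\omega)$ with $w'\le2w$, and put $G=(2w^t-u^t)^+$. We have $(w'-u^t)^+\le G\le-u$ and
$$\int_XG\,\omega_{u^t}\wedge\omega=\int_XG\,\omega^2-\int_XdG\wedge d^cu^t\wedge\omega .$$
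The last integrand vanishes almost everywhere outside $\{G>0\}\cap\{u>-t\}$. Almost everywhere on this set it equals
$$d(w+f)\wedge d^c(w-f)\wedge\omega=(dw\wedge d^cw-df\wedge d^cf)\wedge\omega.$$
Hence $\int_XG\,\omega_{u^t}\wedge\omega\le\int_X|u|\,\omega^2+\int_Xdf\wedge d^cf\wedge\omega$, and (iii) holds with $w'$. ∎

## 3. The convergence theorem in $DMA(X,\omega)$

To handle discontinuous weights we need one more uniform estimate.

**Lemma 8.** *Let $0\ge u_0\in DMA(X,\omega)$. Let $g$ be bounded and $\omega$-psh, and let $g_k\searrow g$ be smooth and $\omega$-psh. Then*
$$\int_X(g_k-g)\,\omega_u^n\longrightarrow0\quad\text{as }k\to\infty,$$
*uniformly for $u\in PSH(X,\omega)$ with $u_0\le u\le0$.*

*Proof.* By Theorem 1(ii) and Lemmas 4 and 5, condition (C) holds for $u_0$ and this $g$. Let $v\in\mathcal B(u_0)$, $\tilde v=\max(v,w'-s)$ and $M=\sup_X(g_1-g)$. Since
$$-dd^c(g_k-g)=\omega_g-\omega_{g_k}\le\omega_g,$$
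Lemma 6 applies with $A=1$ for every $k$. For $t\ge1$ and $\eta>0$ we obtain
$$\begin{aligned}\int_X(g_k-g)\,\omega_v^n&\le n\,\varepsilon(s)+\int_X(g_k-g)\,\omega_{\tilde v}^n\\&\le n\,\varepsilon(s)+M\int_{\{\tilde v\le-t\}}\omega_{\tilde v}^n+\eta V+Mt^n\,Cap_\omega(\{g_k-g>\eta\}).\end{aligned}$$
In the second line we used that $\omega_{\tilde v}^n=\omega_{\tilde v^t}^n$ on $\{\tilde v>-t\}$ and that $\omega_{\tilde v^t}^n\le t^nCap_\omega$. Choose $s$, then $t$ by Lemma 3(c), then $\eta$, and finally $k$. The right side becomes arbitrarily small, uniformly in $v$.

An unbounded $u$ with $u_0\le u\le 0$ lies in $DMA(X,\omega)$ by Corollary 1. Since $g_k-g$ is lower semicontinuous,
$$\int_X(g_k-g)\,\omega_u^n\le\liminf_{r\to\infty}\int_X(g_k-g)\,\omega_{u^r}^n ,$$
and the same bound holds for $u$. ∎

*Proof of Theorem 2.* The functions $u_j-\sup_Xu_j$ are bounded in $L^1$, and $u_j\to u$ in measure. So $\sup_Xu_j$ is bounded above, and we may assume that all the functions are nonpositive. We have $u\ge u_0$ almost everywhere, hence everywhere. By Corollary 1, $u_j,u\in DMA(X,\omega)$.

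By Theorem 1 and Lemma 5, Proposition 2 applies to $u_0$. Use it with $v=u_j^r$ and let $r\to\infty$. This shows that $\omega_{u_j}^n-\omega_{u_j^t}^n\to0$ weakly as $t\to\infty$, uniformly in $j$. For fixed $t$, the uniformly bounded functions $u_j^t$ converge to $u^t$ in capacity. Hence (3), with $\mu=\omega_u^n$, and (F2) give $\omega_{u_j}^n\to\omega_u^n$ weakly.

Now let $F=\Phi(g_1,\dots,g_m)$. After rescaling the variables of $\Phi$, we may assume that each $g_i$ is $\omega$-psh. Take smooth $\omega$-psh functions $g_{i,k}\searrow g_i$, and put $F_k=\Phi(g_{1,k},\dots,g_{m,k})$. The function $\Phi$ is uniformly continuous on bounded sets. So for each $\eta>0$ there is $C_\eta$ such that
$$|F-F_k|\le\eta+C_\eta\sum_{i=1}^m(g_{i,k}-g_i)\quad\text{for all }k.$$
By Lemma 8, $\int_X|F-F_k|\,(\omega_{u_j}^n+\omega_u^n)\to0$ as $k\to\infty$, uniformly in $j$. Each $F_k$ is continuous, so $F_k\,\omega_{u_j}^n\to F_k\,\omega_u^n$ weakly. It follows that $F\,\omega_{u_j}^n\to F\,\omega_u^n$ weakly. ∎

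Monotone sequences converge in capacity, so we get the following.

**Corollary 3.** *The conclusion of Theorem 2 holds if $u_j,u\in DMA(X,\omega)$ and either $u_j\searrow u$, or $u_j\nearrow u$ almost everywhere. In particular, $\widehat{DMA}(X,\omega)=DMA(X,\omega)$.*

The intermediate operators are well defined too, as was expected in [CGZ].

**Corollary 4.** *For $1\le k\le n$, the Bedford–Taylor product $\omega_{u_1}\wedge\dots\wedge\omega_{u_k}$ extends to $u_1,\dots,u_k\in DMA(X,\omega)$. If each sequence $u_{i,j}\to u_i$ satisfies the hypotheses of Theorem 2, and $F$ is a weight as in that theorem, then*
$$F\,\omega_{u_{1,j}}\wedge\dots\wedge\omega_{u_{k,j}}\longrightarrow F\,\omega_{u_1}\wedge\dots\wedge\omega_{u_k}\quad\text{as currents.}$$

*Proof.* For a nonempty $I\subset\{1,\dots,n\}$, let $u_I$ be the average of the $u_i$ with $i\in I$. For bounded functions we have the polarization identity
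$$n!\,\omega_{u_1}\wedge\dots\wedge\omega_{u_n}=\sum_I(-1)^{n-|I|}|I|^n\,\omega_{u_I}^n .$$
By Corollary 1(b) this identity defines the product on $DMA(X,\omega)$. Theorem 2 applies to each term, which settles the case $k=n$.

By a partition of unity, every smooth $(n-k,n-k)$-form is a finite sum of forms $f\,\omega_{g_1}\wedge\dots\wedge\omega_{g_{n-k}}$, with $f$ smooth and the $g_i$ smooth and $\omega$-psh. The case $k=n$ therefore shows that $\omega_{u_1^t}\wedge\dots\wedge\omega_{u_k^t}$ converges as $t\to\infty$. It also shows that the product defined by this limit has the stated continuity. ∎

Our last corollary answers Question 11 of [DGZ].

**Corollary 5.** *Let $u,v\in DMA(X,\omega)$. Then $\chi_{\{u>-\infty\}}\,\omega_u^n=\langle\omega_u^n\rangle$. In particular, $u\in\mathcal E(X,\omega)$ if and only if $\omega_u^n(\{u=-\infty\})=0$. Moreover,*
$$\int_{\{u<v\}}\omega_v^n\le\int_{\{u<v\}\cup\{u=-\infty\}}\omega_u^n .$$

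*Proof.* For $t\ge s$ we have $(u^s+s)\,\omega_{u^t}^n=(u^s+s)\,\langle\omega_u^n\rangle$. Let $t\to\infty$ and use Corollary 3. We find that $\omega_u^n=\langle\omega_u^n\rangle$ on $\{u>-s\}$ for every $s$, which gives the first two assertions. The inequality is proved in [CGZ, Theorem 1.9] for functions in $\widehat{DMA}(X,\omega)$, and so it follows from Corollary 3. ∎

## 4. Two examples

Let $X=\mathbb P^2$ with $\omega=dd^c\log\|z\|$. Put
$$L=\{z_0=0\},\qquad\ell=\log|z_0|-\log\|z\|,\qquad a_1=[0:0:1],\qquad a_2=[0:1:0].$$
For $i=1,2$, let $\mathcal G_i$ be the set of functions
$$u_Q=\max\big(\log|z_0|,\ d^{-1}\log|Q|\big)-\log\|z\|,$$
where $Q$ is a homogeneous polynomial of some degree $d\ge1$ and $Q(0,z_1,z_2)$ is a nonzero multiple of $z_i^d$.

Such a function is continuous outside $a_i$, so it lies in $DMA(X,\omega)$ by Theorem 1(ii). Away from $a_i$, the current $\omega_{u_Q}$ has local potentials $d^{-1}\log^+|f|$ with $f$ holomorphic. Its Monge–Ampère measure vanishes there, and hence $\omega_{u_Q}^2=V\delta_{a_i}$.

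Given $u_Q\in\mathcal G_1\cup\mathcal G_2$, an index $i$, an integer $m\ge2$ and $\eta>0$, put
$$Q'=z_0^dQ^{m-1}+\eta z_i^{md}.$$
Then $u_{Q'}\in\mathcal G_i$. As $\eta\to0$, the functions $u_{Q'}$ tend to $\frac1m\ell+(1-\frac1m)u_Q$, and this tends to $u_Q$ as $m\to\infty$. Both limits are locally uniform on $X\setminus L$. So $\mathcal G_1$ and $\mathcal G_2$ have the same closure $\mathcal Z$ in the Fréchet space $C(X\setminus L)$.

By the compactness theorem for $\omega$-psh functions, the elements of $\mathcal Z$ extend to $\omega$-psh functions on $X$, and convergence in $\mathcal Z$ implies convergence in $L^1(X)$. It also implies convergence in capacity, because $L$ has neighborhoods of arbitrarily small capacity.

**Example 1.** Take $u\in\mathcal G_1$ and $u_j\in\mathcal G_2$ with $u_j\to u$ in $\mathcal Z$. Then $u_j\to u$ in capacity and $u_j\ge\ell$, but
$$\omega_{u_j}^2=V\delta_{a_2},\qquad\omega_u^2=V\delta_{a_1}.$$
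Thus the minorant in Theorem 2 can neither be omitted nor be replaced by an arbitrary $\omega$-psh function.

**Example 2.** On a surface, let $\mathcal E(\omega,\omega)$ be the set of $\omega$-psh functions $u$ such that $\omega_u\wedge\omega$ does not charge $\{u=-\infty\}$. In [CGZ] it was suggested that this class might equal $DMA(X,\omega)$. Theorem 1(iv) gives $DMA(X,\omega)\subset\mathcal E(\omega,\omega)$. We show that the inclusion is strict on $\mathbb P^2$.

Choose open neighborhoods $U_1,U_2$ of $a_1,a_2$ with disjoint closures, and a point $p\in L\setminus\{a_1,a_2\}$. Let $\nu(u,p)$ denote the Lelong number of $u$ at $p$. For $k\ge1$ consider
$$O_{i,k}=\{u\in\mathcal Z:\ \omega_{u^t}^2(U_i)>2V/3\text{ for some }t>k\},\qquad O_k=\{u\in\mathcal Z:\ \nu(u,p)<1/k\}.$$
These sets are open in $\mathcal Z$, by (F2) and the upper semicontinuity of Lelong numbers. They are dense, since $\mathcal G_i\subset O_{i,k}\cap O_k$. By Baire's theorem some $u\in\mathcal Z$ belongs to all of them.

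A weak limit of $\omega_{u^t}^2$ as $t\to\infty$ would give mass at least $2V/3$ to both $\overline{U_1}$ and $\overline{U_2}$, which is impossible. So $u\notin DMA(X,\omega)$. On the other hand, $\{u=-\infty\}\subset L$. By Siu's theorem [S], $\chi_L\,\omega_u$ is a multiple of $[L]$, and this multiple is zero because $\nu(u,p)=0$. Hence $u\in\mathcal E(\omega,\omega)$.
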